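\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\restrict}{\mathord\upharpoonright}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\BS}{\omega^{\omega}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\DeclareMathOperator{\cf}{cf}

\title[Selectives without stable ordered-unions]{Selective ultrafilters without stable ordered-union ultrafilters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

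\begin{document}
\begin{abstract}
A short proof is given of the theorem of Raghavan and Stepr\=ans that there may be $2^{\aleph_0}=\aleph_2$ pairwise non-isomorphic selective ultrafilters and no stable ordered-union ultrafilter.
It uses a variant of Sacks forcing which adds a parity colouring of the finite sets.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A partition theorem produces a homogeneous set for one colouring at a time, and it is natural to ask for an ultrafilter which supplies such sets for all colourings.
For Ramsey's theorem this leads to the selective ultrafilters.
For Hindman's theorem~\cite{hindman} and its higher dimensional form, due to Milliken~\cite{milliken} and Taylor~\cite{taylor}, it leads to the stable ordered-union ultrafilters of Blass~\cite{blass}.
The definitions will be recalled first.
All ultrafilters are taken to be non-principal.

\begin{Def}
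An ultrafilter $\UUU$ on $\omega$ is \emph{selective} if every function on $\omega$ is constant or one-to-one on a member of $\UUU$.
The \emph{image} of an ultrafilter $\UUU$ under a function $h$ is $h(\UUU)=\{A: h^{-1}(A)\in\UUU\}$.
Two ultrafilters on $\omega$ are \emph{isomorphic} if one is the image of the other under a permutation.
\end{Def}

\begin{Def}
$\FIN$ is the set of non-empty finite subsets of $\omega$, and for $s,t\in\FIN$, $s<t$ means $\max s<\min t$.
A \emph{block sequence} is a sequence $x_0<x_1<\dotsb$ in $\FIN$, infinite unless stated otherwise.
The terms of $X,Y,Z$ are written $x_n,y_n,z_n$.
The set of non-empty finite unions of terms of $X$ is $[X]$, and $Y$ \emph{refines} $X$ if all its terms are in $[X]$.

Given an ultrafilter $\HHH$ on $\FIN$, call a block sequence $X$ an \emph{$\HHH$-sequence} if $[X]\in\HHH$.
Then $\HHH$ is an \emph{ordered-union ultrafilter} if each of its members includes $[X]$ for some $\HHH$-sequence $X$.
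It is \emph{stable} if, in addition, for any $\HHH$-sequences $X_0,X_1,\dotsc$ there is an $\HHH$-sequence $Y$ such that each $[X_k]$ contains all but finitely many terms of $Y$.
The images of $\HHH$ under $\min$ and $\max$ are denoted $\HHH_{\min}$ and $\HHH_{\max}$.
\end{Def}

The two notions are linked by the following partition properties.

\begin{Theorem}[Kunen, see~\cite{BJ}; Blass~{\cite[Theorem 4.2]{blass}}]\label{thm:pairs}
A selective ultrafilter contains a homogeneous set for every $2$-colouring of the pairs $k<l$ from $\omega$.
A stable ordered-union ultrafilter contains a homogeneous set for every $2$-colouring of the pairs $s<t$ from $\FIN$.
\end{Theorem}

Blass~\cite{blass} showed that stable ordered-union ultrafilters exist under $\CH$, and that for any such $\HHH$, the ultrafilters $\HHH_{\min}$ and $\HHH_{\max}$ are selective and not isomorphic.
He asked whether two non-isomorphic selective ultrafilters are enough to guarantee a stable ordered-union ultrafilter.
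Raghavan and Stepr\=ans proved that even continuum many are not.

\begin{Theorem}[Raghavan and Stepr\=ans~\cite{RS}]\label{thm:main}
It is consistent with $\ZFC$ that $2^{\aleph_0}=\aleph_2$, that there are $\aleph_2$ pairwise non-isomorphic selective ultrafilters, and that there is no stable ordered-union ultrafilter.
\end{Theorem}

They destroy a given $\HHH$ by forcing with trees whose branches lie in $\prod_k 2^{\mathcal{P}(k)}$ and whose successor sets satisfy a bigness requirement.
Most of the work goes into preserving selective ultrafilters.
These are divided into three classes according to their position relative to $\HHH$, and the classes are handled by means of several games, one of which is played on two ultrafilters simultaneously.

The purpose of this paper is to give a simpler proof, using a different partial order $\SSS(\HHH)$.
Its conditions are closed subsets of $2^\omega$, and the colouring it adds sends $s$ to the parity of the generic real on $s$.
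Since parity is additive, a condition which leaves the colours of a block sequence unconstrained does the same for every refinement.
This takes the place of bigness.
The preservation of $\HHH_{\max}$ comes down to the fact that one bit cannot determine two independent parities, and all other isomorphism classes of selective ultrafilters are handled together by one direct construction.
Sections~\ref{sec:partial}--\ref{sec:preserve} establish the following, which contains the forcing form of the main result of~\cite{RS}.

\begin{Theorem}\label{thm:forcing}
Let $\HHH$ be a stable ordered-union ultrafilter.
Then $\SSS(\HHH)$ is proper, has the Sacks property (so is $\BS$-bounding), and preserves every selective ultrafilter.
Any $\BS$-bounding partial order into which $\SSS(\HHH)$ completely embeds forces that no ordered-union ultrafilter extends $\HHH$.
\end{Theorem}

Theorem~\ref{thm:main} is deduced in Section~\ref{sec:model}.
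Section~\ref{sec:fewer}, which is not needed for it, recovers the further result of~\cite{RS} that the number of isomorphism classes of selective ultrafilters can be any $\kappa\leq\aleph_2$.

Several ideas are taken from earlier work.
The plan of destroying ultrafilters one at a time, in a way that no later bounding forcing can undo, is Shelah's~\cite[Chapters VI and XVIII]{PIF}, and $\SSS(\HHH)$ is akin to his forcing with perfect trees that split on a set of levels in a given filter.
From~\cite{RS} come the use of this plan for Blass's question, fusion along an $\HHH$-sequence, and the separate treatment of $\HHH_{\max}$ by a pigeonhole argument on sets with a common maximum.
The dichotomy that opens the proof of Lemma~\ref{lem:others} also occurs there.
Parity colourings are a familiar tool in the study of union ultrafilters; see~\cite{blass,BH}.
No result of~\cite{RS} is assumed.
Apart from standard facts about selective ultrafilters, the results quoted without proof are Theorem~\ref{thm:pairs}, the existence of stable ordered-union ultrafilters under $\CH$, and the general iteration theorems collected in Theorem~\ref{thm:iteration}.

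\section{Preliminaries}\label{sec:prelim}
This section records the one way in which stability enters the analysis of the forcing.
Note first that an ordered-union ultrafilter $\HHH$ contains $\{s:\min s>k\}$ for each $k$, because the complement of this set includes no $[X]$.
Hence every tail of an $\HHH$-sequence is an $\HHH$-sequence.
The next lemma is known (compare~\cite[\S 2]{RS}).

\begin{Lemma}\label{lem:diag}
Let $\HHH$ be a stable ordered-union ultrafilter, and let $A(\bar x)\in\HHH$ for every finite block sequence $\bar x$, including the empty one.
Then there is an $\HHH$-sequence $X$ with $x_n\in A(X\restrict n)$ for all $n$.

Likewise, if $\UUU$ is selective and $A(\bar x)\in\UUU$ for every finite increasing sequence $\bar x$ from $\omega$, then some member of $\UUU$ has an increasing enumeration $X$ with $x_n\in A(X\restrict n)$ for all $n$.
\end{Lemma}
\begin{proof}
Let $B_s\in\HHH$ be the intersection of the finitely many sets $A(\bar x)$ for which $\bar x$ ends with $s$.
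Colour the pair $s<t$ according to whether $t\in B_s$.
By Theorem~\ref{thm:pairs} there is an $\HHH$-sequence $X$ such that $[X]\subseteq A(\emptyset)$ and $[X]$ is homogeneous.
Some $t\in[X]\cap B_{x_0}$ satisfies $x_0<t$, so homogeneity gives $x_{n+1}\in B_{x_n}$ for all $n$, as needed.
The proof for $\UUU$ is the same, with integers in place of finite sets.
\end{proof}

Thus, if a block sequence is built by a recursion in which the acceptable next terms always form a set in $\HHH$, then the result can be taken to be an $\HHH$-sequence.

A partial order \emph{preserves} an ultrafilter $\UUU$ on $\omega$ if it forces that $\UUU$ generates an ultrafilter.
Equivalently, for every name $\mathring a$ for a member of $2^\omega$, densely many conditions force $\mathring a$ to be constant on some member of $\UUU$.
By considering $\mathring a\circ h$, one sees that every image $h(\UUU)$ is then preserved as well.

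\section{The partial order}\label{sec:partial}
This section defines $\SSS(\HHH)$ and proves a fusion lemma for it.
A stable ordered-union ultrafilter $\HHH$ is fixed through Section~\ref{sec:preserve}.
Bits are added modulo $2$.

\begin{Def}
For $r\in2^\omega$, $s\in\FIN$ and a block sequence $X$, put
\[
 r\cdot s=\sum_{i\in s}r(i)\in 2,
 \qquad
 \pi_X(r)=\langle r\cdot x_n:n\in\omega\rangle .
\]
A set $q\subseteq2^\omega$ \emph{shatters} $X$ if $\pi_X[q]=2^\omega$.
The partial order $\SSS(\HHH)$ consists of the closed subsets of $2^\omega$ which shatter some $\HHH$-sequence, ordered by inclusion.

For $e<2$ let $q^{s,e}=\{r\in q:r\cdot s=e\}$.
When $X$ is understood and $\sigma\in2^{<\omega}$, let $q_\sigma=\{r\in q:\sigma\subseteq\pi_X(r)\}$.
\end{Def}

The largest condition is $2^\omega$, and there are at most $2^{\aleph_0}$ conditions.

\begin{Lemma}\label{lem:basic}
Suppose that a closed set $q$ shatters an $\HHH$-sequence $X$.
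\begin{enumerate}
\item $q$ shatters every block sequence that refines $X$.
\item Each $q_\sigma$ is a condition, and so is $q^{s,e}$ for all $s\in[X]$ and $e<2$.
\item If finitely many closed sets $C_i$ cover $q$, then some $q\cap C_i$ is a condition.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) If $Y$ refines $X$, then $r\cdot y_m=\sum_{x_j\subseteq y_m}r\cdot x_j$.
These sums run over disjoint non-empty sets of indices, so their values can be prescribed arbitrarily.

(2) The set $q_\sigma$ shatters a tail of $X$.
By (1), $q$ shatters the sequence consisting of $s$ followed by the terms of $X$ above $s$, so $q^{s,e}$ also shatters a tail of $X$.

(3) The compact sets $\pi_X[q\cap C_i]$ cover $2^\omega$, so one of them includes a basic open set.
The corresponding $q\cap C_i$ shatters a tail of $X$.
\end{proof}

Applying (3) to the extensions of $q$ shows that \emph{any finite set of conditions which covers $q$ is predense below $q$}.
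In particular, $q$ forces whatever all of those conditions force.
This will be used without comment.

\begin{Lemma}\label{lem:fusion}
Let $p\in Q\subseteq\SSS(\HHH)$, and let $D_k\subseteq Q$ for $k\in\omega$.
Assume that for every $q\in Q$ the set
\[
 A(q)=\{s\in\FIN:\text{each of $q^{s,0}$ and $q^{s,1}$ includes a member of $D_{\max s}$}\}
\]
belongs to $\HHH$.
Then some $q\leq p$ shatters an $\HHH$-sequence $X$ in such a way that, for all $n$ and all $\sigma$ of length $n+1$, $q_\sigma$ is included in a member of $D_{\max x_n}$.
\end{Lemma}
\begin{proof}
Define $X$ and conditions $p(\sigma)\in Q$ recursively, starting with $p(\emptyset)=p$.
At step $n$, take $x_n\in\bigcap_{|\sigma|=n}A(p(\sigma))$, and for $|\sigma|=n$ and $e<2$ choose $p(\sigma^\frown e)\in D_{\max x_n}$ included in $p(\sigma)^{x_n,e}$.
By Lemma~\ref{lem:diag}, $X$ can be taken to be an $\HHH$-sequence.
Let
\[
 q=\bigcap_{n\in\omega}\ \bigcup_{|\sigma|=n}p(\sigma).
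\]
Every $r\in p(\sigma)$ satisfies $\sigma\subseteq\pi_X(r)$, and so $q_\sigma\subseteq p(\sigma)$.
For $z\in2^\omega$, compactness gives a point of $\bigcap_n p(z\restrict n)$.
This point lies in $q$ and is sent to $z$ by $\pi_X$.
Hence the closed set $q$ shatters $X$.
\end{proof}

\section{Properness and the Sacks property}\label{sec:proper}
The first application of fusion is to sequences of dense open sets.

\begin{Lemma}\label{lem:reading}
Let $M$ be a countable elementary submodel of a large $H(\theta)$, and suppose that $\HHH$, a condition $p$ and dense open sets $O_n$ $(n\in\omega)$ all belong to $M$.
Then some $q\leq p$ shatters an $\HHH$-sequence $X$ in such a way that, for all $n$ and all $\sigma$ of length $n+1$, $q_\sigma$ is included in a member of $O_n\cap M$.
\end{Lemma}
\begin{proof}
Let $Q=\SSS(\HHH)\cap M$ and $D_k=O_0\cap\dots\cap O_k\cap M$.
If $q\in Q$ shatters an $\HHH$-sequence $Y$, then $[Y]\subseteq A(q)$ by Lemma~\ref{lem:basic}(2) and elementarity.
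So Lemma~\ref{lem:fusion} applies, and it gives the conclusion because $\max x_n\geq n$.
\end{proof}

\begin{Cor}\label{cor:proper}
$\SSS(\HHH)$ is proper and has the Sacks property.
In particular, it is $\BS$-bounding.
\end{Cor}
\begin{proof}
If the $O_n$ list all dense open sets in $M$, then the condition $q$ of Lemma~\ref{lem:reading} is $M$-generic.
If $\mathring f$ names a member of $\BS$ and $O_n$ consists of the conditions deciding $\mathring f(n)$, then $q$ leaves at most $2^{n+1}$ possible values for $\mathring f(n)$.
\end{proof}

\section{Destroying the ordered-union ultrafilter}\label{sec:destroy}
Let $G$ be $(\V,\SSS(\HHH))$-generic.
By Lemma~\ref{lem:basic}(3), for each $n$ there are densely many conditions whose members all agree below $n$.
So $G$ determines a real $r_G$, and if $r\cdot s=1$ for all $r$ in some member of $G$, then $r_G\cdot s=1$.
This section shows that the colouring $s\mapsto r_G\cdot s$ prevents $\HHH$ from being extended.

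\begin{Theorem}\label{thm:destroy}
Let $\W$ be a forcing extension of $\V[G]$ in which every member of $\BS$ is dominated by one from $\V$.
Then in $\W$, no ordered-union ultrafilter extends $\HHH$.
\end{Theorem}
\begin{proof}
Suppose $\HHH'$ is such an extension.
Take an $\HHH'$-sequence $Z$ such that $r_G\cdot s$ is constant for $s\in[Z]$.
The constant is $0$, since $r_G\cdot(z_0\cup z_1)=r_G\cdot z_0+r_G\cdot z_1$.
Choose $f\in\V\cap\BS$ such that, for all $n$ and $k$,
\begin{equation}\label{eq:bound}
 \min z_n\leq k\implies\max z_n\leq f(k).
\end{equation}

Work in $\V$, and let $p$ be any condition.
By Lemmas~\ref{lem:diag} and~\ref{lem:basic}(1), $p$ shatters an $\HHH$-sequence $X$ with $\min x_{n+1}>f(\max x_n)$ for all $n$.
The set $\{x_n:n\in\omega\}$ includes no $[Y]$, so it is not in $\HHH$.
Hence there is an $\HHH$-sequence $Y$ each of whose terms is a union of at least two terms of $X$.
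Let $v_n$ be the last term of $X$ included in $y_n$, and let $u_n=y_n\setminus v_n$.
By Lemma~\ref{lem:basic}(1), $p$ shatters $\langle u_0,v_0,u_1,v_1,\dotsc\rangle$.
Therefore
\[
 q=\{r\in p: r\cdot v_n=1\text{ for all }n\}
\]
shatters $Y$ and is a condition.

By genericity, some $q$ obtained in this way lies in $G$; fix the corresponding $X$ and $Y$.
As $[Y]$ and $[Z]$ both belong to $\HHH'$, there is $s\in[Y]\cap[Z]$.
The last term of $X$ included in $s$ is some $v_n$, and $\min v_n>f(\max(s\setminus v_n))$ by the choice of $X$.
By~\eqref{eq:bound}, no term of $Z$ meets both $s\setminus v_n$ and $v_n$.
Since $s\in[Z]$, it follows that $v_n\in[Z]$, and so $r_G\cdot v_n=0$.
This contradicts $q\in G$.
\end{proof}

\section{Preservation of selective ultrafilters}\label{sec:preserve}
There are two cases, according to whether or not the ultrafilter is an image of $\HHH_{\max}$.
In both proofs, $p$ is a given condition and $\mathring a$ is a name for a member of $2^\omega$.

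\begin{Lemma}\label{lem:max}
$\SSS(\HHH)$ preserves $\HHH_{\max}$, and hence all of its images.
\end{Lemma}
\begin{proof}
For a condition $q$ and $t<2$, let $A^t(q)$ be the set of $s\in\FIN$ such that each of $q^{s,0}$ and $q^{s,1}$ includes a condition forcing $\mathring a(\max s)=t$.
Note that $A^t(q)$ shrinks when $q$ does.

The key point is that $A^0(q)\cup A^1(q)\in\HHH$.
If not, then $q$ shatters an $\HHH$-sequence $X$ with $[X]$ disjoint from both sets.
Extend each of the four conditions $q_\sigma$ with $|\sigma|=2$ so as to decide $\mathring a(\max x_1)$.
Two distinct sequences $\sigma,\tau$ receive the same value $t$.
On $q_\sigma$, the parities of $x_1$ and $x_0\cup x_1$ are $\sigma(1)$ and $\sigma(0)+\sigma(1)$, and these two bits determine $\sigma$.
So one of the sets $x_1$ and $x_0\cup x_1$ has different parities on $q_\sigma$ and $q_\tau$.
That set belongs to $[X]\cap A^t(q)$, a contradiction.

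It follows that there are $p'\leq p$ and $t<2$ with $A^t(q)\in\HHH$ for all $q\leq p'$.
Indeed, if $p'=p$ and $t=0$ do not work, take $p'\leq p$ with $A^0(p')\notin\HHH$, and $t=1$.
Apply Lemma~\ref{lem:fusion} to $p'$, with $Q=\{q:q\leq p'\}$ and $D_k=\{q\in Q:q\Vdash\mathring a(k)=t\}$.
The resulting condition forces $\mathring a$ to be constantly $t$ on $\{\max x_n:n\in\omega\}$, where $X$ is the resulting $\HHH$-sequence.
This set is in $\HHH_{\max}$.
\end{proof}

In the remaining case the terms of an $\HHH$-sequence will be grouped into intervals.
Some intervals are used to control $\mathring a$, and the others to shatter a refinement.

\begin{Lemma}\label{lem:others}
$\SSS(\HHH)$ preserves every selective ultrafilter $\VVV$ which is not an image of $\HHH_{\max}$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:reading}, fix $q\leq p$ shattering an $\HHH$-sequence $X$ so that $q_\sigma$ decides $\mathring a(n)$ whenever $|\sigma|=n+1$.
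Call such a $\sigma$ \emph{good} if the value decided is $1$.
For any $\sigma$ let
\[
 E_\sigma=\{n\geq|\sigma|:\sigma\text{ has a good extension of length }n+1\}.
\]
Then $q_\sigma$ forces $\mathring a(n)=0$ for all $n\geq|\sigma|$ outside $E_\sigma$.
This finishes the proof if some $E_\sigma\notin\VVV$, so assume that all of them are in $\VVV$.

By Lemma~\ref{lem:diag}, there is $N=\{n_0<n_1<\dotsb\}\in\VVV$ such that $n_i\in E_\sigma$ whenever $|\sigma|=n_{i-1}+1$, where $n_{-1}=-1$.
Let $I_i$ be the interval $(n_{i-1},n_i]$, and choose $h:\omega\to\omega$ with $h(\max x_j)=n_i$ for all $j\in I_i$.
Since $h(\HHH_{\max})\neq\VVV$, there are $B\in\VVV$ with $B\subseteq N$ and an $\HHH$-sequence $Y$ refining $X$ such that $h(\max y_m)\notin B$ for all $m$.
In other words, if $x_{j_m}$ is the last term of $X$ included in $y_m$, then
\begin{equation}\label{eq:avoid}
 j_m\in I_i\implies n_i\notin B .
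\end{equation}
Consider the closed set
\[
 q'=\{r\in q:\pi_X(r)\restrict(n+1)\text{ is good for every }n\in B\}.
\]
If $q'$ is a condition, then it forces $\mathring a$ to be constantly $1$ on $B$.
So it suffices to show that $q'$ shatters $Y$.

Given $w\in2^\omega$, define $z\in2^\omega$ on $I_0,I_1,\dotsc$ in turn.
If $n_i\in B$, choose $z\restrict I_i$ so that $z\restrict(n_i+1)$ is good, as the choice of $N$ permits.
If $n_i\notin B$, go through the $j\in I_i$ in increasing order.
When $j=j_m$ for some $m$, choose $z(j)$ so that $\sum_{x_l\subseteq y_m}z(l)=w(m)$; otherwise choose it arbitrarily.
By~\eqref{eq:avoid}, every $m$ is dealt with in this way.
As $q$ shatters $X$, some $r\in q$ has $\pi_X(r)=z$.
Then $r\in q'$ and $\pi_Y(r)=w$.
\end{proof}

Together with Corollary~\ref{cor:proper} and Theorem~\ref{thm:destroy}, these lemmas prove Theorem~\ref{thm:forcing}.

\section{A model with continuum many selectives}\label{sec:model}
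What remains is a standard iteration, of the same form as in~\cite[\S 7]{RS}.
The following lemma is known; its proof is short enough to include.

\begin{Lemma}\label{lem:stay}
If a proper $\BS$-bounding forcing preserves selective ultrafilters $\UUU$ and $\VVV$, then the ultrafilters they generate are selective, and these are isomorphic only if $\UUU$ and $\VVV$ are isomorphic in $\V$.
\end{Lemma}
\begin{proof}
For any $g\in\BS$ in the extension there is a non-decreasing, finite-to-one $h:\omega\to\omega\setminus\{0\}$ in $\V$ with $h(g(n))\leq h(n)+1$ for all $n$.
To see this, use bounding to find $0=k_0<k_1<\dotsb$ in $\V$ such that $n<k_i$ implies $g(n)<k_{i+1}$, and let $h(n)$ be the least $i$ with $n<k_i$.

Recall that being selective is equivalent to being both a P-point and a Q-point.
By properness, each countable subset of $\UUU$ is included in a countable subset of $\UUU$ from $\V$, so $\UUU$ generates a P-point.
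Given a partition of $\omega$ into finite intervals, let $g(n)$ be the last point of the interval containing $n$, and take $h$ as above.
A member of $\UUU$ on which $h$ is one-to-one and of constant parity meets each interval at most once.
So $\UUU$ generates a Q-point.
The same applies to $\VVV$.

Finally, suppose a permutation $e$ carries the ultrafilter generated by $\UUU$ to the one generated by $\VVV$.
Take $h$ as above for $g=\max(e,e^{-1})$.
Then $|h(e(n))-h(n)|\leq1$ for all $n$, so $h\circ e=h+d$ on a member of $\UUU$, for some $d\in\{-1,0,1\}$.
Thus $h(\VVV)=(h+d)(\UUU)$ holds in $\V$.
A selective ultrafilter is isomorphic to each of its finite-to-one images, so $\UUU$ and $\VVV$ are isomorphic in $\V$.
\end{proof}

\begin{Theorem}[Shelah~\cite{PIF}, see also~\cite{Ab}; for (3), Blass and Shelah~\cite{BS}]\label{thm:iteration}
Assume $\CH$.
Let $\langle\PP_\alpha,\mathring\QQ_\beta:\alpha\leq\omega_2,\ \beta<\omega_2\rangle$ be a countable support iteration whose iterands are forced to be proper, $\BS$-bounding and of size at most $2^{\aleph_0}$.
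\begin{enumerate}
\item Each $\PP_\alpha$ is proper, $\BS$-bounding and $\aleph_2$-c.c., and it forces $\CH$ if $\alpha<\omega_2$.
\item If $\cf(\alpha)>\omega$, then every real added by $\PP_\alpha$ appears at an earlier stage.
\item If $\alpha$ is a limit ordinal, then $\PP_\alpha$ preserves every P-point which is preserved by all $\PP_\beta$ with $\beta<\alpha$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\V$ satisfy $\CH$ and $\diamondsuit(S^2_1)$, where $S^2_1=\{\alpha<\omega_2:\cf(\alpha)=\omega_1\}$.
Write $H(\omega_2)$ as a continuous increasing union of sets $M_\alpha$ $(\alpha<\omega_2)$ of size $\aleph_1$.
Fix $\langle S_\alpha:\alpha\in S^2_1\rangle$ such that every $S\subseteq H(\omega_2)$ satisfies $S\cap M_\alpha=S_\alpha$ for stationarily many $\alpha\in S^2_1$.
Define a countable support iteration of length $\omega_2$, writing $\V_\alpha$ for the extension at stage $\alpha$.
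If $\alpha\in S^2_1$ and $S_\alpha$ is a $\PP_\alpha$-name whose value is a stable ordered-union ultrafilter $\HHH$ of $\V_\alpha$, force with $\SSS(\HHH)$ at stage $\alpha$.
Otherwise use the trivial forcing.
Theorem~\ref{thm:iteration} applies by Corollary~\ref{cor:proper}, so cardinals are preserved.
As usual, conditions and nice names for reals are coded as members of $H(\omega_2)$.

By induction on $\alpha\leq\omega_2$, each selective ultrafilter of $\V$ generates a selective ultrafilter in $\V_\alpha$.
Preservation follows from Theorem~\ref{thm:forcing} at successor steps and from Theorem~\ref{thm:iteration}(3) at limits, and selectivity then follows from Lemma~\ref{lem:stay}.
Under $\CH$ there are $2^{\aleph_1}$ selective ultrafilters, and each isomorphism class has size at most $\aleph_1$.
So $\V$ has $\aleph_2$ pairwise non-isomorphic ones, and by Lemma~\ref{lem:stay} so does $\V_{\omega_2}$.

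Suppose that $\HHH$ is a stable ordered-union ultrafilter in $\V_{\omega_2}$.
Let $S\subseteq H(\omega_2)$ be a name for it, made up of pairs of a nice name and a condition.
Each such pair belongs to a stage below $\omega_2$, and each $\V_\beta$ with $\beta<\omega_2$ has only $\aleph_1$ reals.
Closing off and using Theorem~\ref{thm:iteration}(2) therefore gives a club $C\subseteq\omega_2$ in $\V_{\omega_2}$ such that, for all $\alpha\in C\cap S^2_1$:
\begin{itemize}
\item $S\cap M_\alpha$ is a $\PP_\alpha$-name whose value is $\HHH\cap\V_\alpha$;
\item for each member of $\HHH$ in $\V_\alpha$, and for each $\omega$-sequence of $\HHH$-sequences in $\V_\alpha$, the $\HHH$-sequence required by the definition of a stable ordered-union ultrafilter can be found in $\V_\alpha$.
\end{itemize}
By the $\aleph_2$-c.c., $C$ includes a club from $\V$, so $S\cap M_\alpha=S_\alpha$ for one such $\alpha$.
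Then $\HHH\cap\V_\alpha$ is a stable ordered-union ultrafilter of $\V_\alpha$, and the iterand at stage $\alpha$ is $\SSS(\HHH\cap\V_\alpha)$.
Every member of $\BS$ in $\V_{\omega_2}$ is dominated by one from $\V\subseteq\V_\alpha$.
So the existence of $\HHH$ contradicts Theorem~\ref{thm:destroy}, applied over $\V_\alpha$.

Lastly, $2^{\aleph_0}\leq\aleph_2$ in $\V_{\omega_2}$ by Theorem~\ref{thm:iteration}, and $\CH$ fails there because it would yield a stable ordered-union ultrafilter.
\end{proof}

\section{Models with a prescribed number of selectives}\label{sec:fewer}
Unwanted selective ultrafilters can be removed by the same method.
The partial order below is a closed set version of the one in~\cite[\S 8]{RS}, which in turn descends from Shelah's work.
Fix a selective ultrafilter $\UUU$.

\begin{Def}
For $r\in(2^\omega)^\omega$ and $X=\{x_0<x_1<\dotsb\}\subseteq\omega$, let $\pi_X(r)=\langle r(x_n)\restrict n:n\in\omega\rangle$.
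A set $q\subseteq(2^\omega)^\omega$ \emph{shatters} $X$ if $\pi_X[q]=\prod_n2^n$, where $2^n$ is the set of binary sequences of length $n$.
Let $\SSS(\UUU)$ consist of the closed sets which shatter a member of $\UUU$, ordered by inclusion.
\end{Def}

\begin{Lemma}\label{lem:Upreserve}
$\SSS(\UUU)$ is proper and $\BS$-bounding, and it preserves every selective ultrafilter $\VVV$ not isomorphic to $\UUU$.
\end{Lemma}
\begin{proof}
A set which shatters $X$ shatters every infinite $Y\subseteq X$, because $y_m=x_j$ implies $j\geq m$.
Define $q_\sigma$ as before, for finite initial segments $\sigma$ of members of $\prod_n2^n$.
Each $q_\sigma$ shatters a tail of $X$, and Lemma~\ref{lem:basic}(3) holds with the same proof.
For $e\in2^n$ put $q^{k,e}=\{r\in q:e\subseteq r(k)\}$.
If $q$ shatters $X\in\UUU$, then $q^{x_j,e}$ shatters a tail of $X$ for all $j\geq n$.

To obtain Lemma~\ref{lem:reading}, run the recursion of Lemma~\ref{lem:fusion} as follows.
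At step $n$ take $x_n$ such that $p(\sigma)^{x_n,e}$ is a condition for all $\sigma$ of length $n$ and all $e\in2^n$, and extend these conditions to $p(\sigma^\frown e)\in O_n\cap M$.
The acceptable $x_n$ form a set in $\UUU$, so Lemma~\ref{lem:diag} allows $X\in\UUU$, and the compactness argument is unchanged.
Properness and bounding follow as in Corollary~\ref{cor:proper}.

Since $\UUU$ is selective, $\VVV$ is not an image of $\UUU$.
Repeat the proof of Lemma~\ref{lem:others} with $\UUU$, $x_j$ and $y_m$ in place of $\HHH_{\max}$, $\max x_j$ and $\max y_m$.
Now $Y=\{x_{j_m}:m\in\omega\}$ is a member of $\UUU$, and $w$ and $z$ lie in $\prod_n2^n$.
The only other change is that $z(j_m)\in2^{j_m}$ is chosen to extend $w(m)\in2^m$.
\end{proof}

\begin{Lemma}\label{lem:Udestroy}
Let $G$ be $(\V,\SSS(\UUU))$-generic, and let $\W$ be a forcing extension of $\V[G]$ in which every member of $\BS$ is dominated by one from $\V$.
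Then in $\W$, no selective ultrafilter extends $\UUU$.
\end{Lemma}
\begin{proof}
As before, $G$ determines a point $r_G\in(2^\omega)^\omega$.
A selective extension of $\UUU$ would contain a set $Z$ such that $r_G(k)(l)$ has a constant value $t$ for $l<k$ in $Z$.
Take $f\in\V$ such that $Z$ meets $[m,f(m))$ for every $m$.
If $p$ shatters $X\in\UUU$, then Lemma~\ref{lem:diag} gives $Y\subseteq X$ in $\UUU$ with $y_m\geq x_{f(m)}$ for all $m$, and
\[
 q=\{r\in p:r(y_m)(l)=1-t\text{ whenever }m\leq l<f(m)\}
\]
shatters $Y$.
By genericity some such $q$ lies in $G$.
Choose $y_m\in Y\cap Z$ and $l\in Z\cap[m,f(m))$.
Then $l<y_m$ and $r_G(y_m)(l)=1-t$, a contradiction.
\end{proof}

\begin{Theorem}[compare {\cite[\S 8]{RS}}]
Assume $\CH$ and $\diamondsuit(S^2_1)$, and let $\KKK$ be a family of pairwise non-isomorphic selective ultrafilters, of any size $\kappa\leq\aleph_2$.
In some cardinal preserving extension there is no stable ordered-union ultrafilter, the members of $\KKK$ generate pairwise non-isomorphic selective ultrafilters, and every selective ultrafilter is isomorphic to one of these.
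\end{Theorem}
\begin{proof}
Add one clause to the iteration of Section~\ref{sec:model}: if the value of $S_\alpha$ is a selective ultrafilter $\UUU$ of $\V_\alpha$ which is not isomorphic to any ultrafilter generated by a member of $\KKK$, then force with $\SSS(\UUU)$.
By Lemma~\ref{lem:Upreserve}, the earlier argument proves everything except the last assertion.

Let $\VVV$ be selective in $\V_{\omega_2}$.
The same closing off argument gives an $\alpha$ such that $\VVV\cap\V_\alpha$ is the value of $S_\alpha$ and is selective in $\V_\alpha$.
By Lemma~\ref{lem:Udestroy}, the new clause did not apply at $\alpha$.
So some permutation carries a member of $\KKK$ into $\VVV$.
That member generates an ultrafilter in $\V_{\omega_2}$, which the permutation must carry onto $\VVV$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab}
U.~Abraham, \emph{Proper forcing}, Handbook of set theory, Springer, Dordrecht, 2010, pp.~333--394.

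\bibitem{BJ}
T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: On the structure of the real line}, A K Peters, Wellesley, MA, 1995.

\bibitem{blass}
A.~Blass, \emph{Ultrafilters related to Hindman's finite-unions theorem and its extensions}, Logic and combinatorics (Arcata, Calif., 1985), Contemp. Math., vol.~65, Amer. Math. Soc., Providence, RI, 1987, pp.~89--124.

\bibitem{BH}
A.~Blass and N.~Hindman, \emph{On strongly summable ultrafilters and union ultrafilters}, Trans. Amer. Math. Soc. \textbf{304} (1987), 83--97.

\bibitem{BS}
A.~Blass and S.~Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

\bibitem{hindman}
N.~Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combinatorial Theory Ser. A \textbf{17} (1974), 1--11.

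\bibitem{milliken}
K.~R. Milliken, \emph{Ramsey's theorem with sums or unions}, J. Combinatorial Theory Ser. A \textbf{18} (1975), 276--290.

\bibitem{RS}
D.~Raghavan and J.~Stepr\=ans, \emph{Stable ordered-union versus selective ultrafilters}, arXiv:2302.05539 (2023).

\bibitem{PIF}
S.~Shelah, \emph{Proper and improper forcing}, second ed., Perspectives in Mathematical Logic, Springer-Verlag, Berlin, 1998.

\bibitem{taylor}
A.~D. Taylor, \emph{A canonical partition relation for finite subsets of $\omega$}, J. Combinatorial Theory Ser. A \textbf{21} (1976), 137--146.

\end{thebibliography}
\end{document}
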